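\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\pa}{\partial}
\newcommand{\Rb}{\overline{R}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{lem-defn}[thm]{Lemma/Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{The weak Lefschetz property via Koszul homotopies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an artinian complete intersection of forms of degree $d$ in at least four variables, over a field of characteristic zero. We prove that multiplication by a general linear form $A_{t-1}\to A_t$ is injective for $t\le \frac74(d-1)$. This improves the range $t\le\frac12(3d-1)$ of Boij, Migliore, Mir\'o-Roig and Nagel for every $d\ge 8$. In four variables the weak Lefschetz conjecture asks for the range $t\le 2(d-1)$, which we do not reach. The proof attaches to a syzygy of small degree on the generic hyperplane a rational contraction of the Koszul complex that is independent of the hyperplane, and then applies a Chern class inequality along its poles.
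\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivations}
A graded artinian algebra $A$ has the \emph{weak Lefschetz property} if, for a general linear form $\ell$, the map
\begin{equation}\label{eq-mult}
\times\ell: A_{t-1}\longrightarrow A_t
\end{equation}
has maximal rank for every $t$. In characteristic zero this holds for monomial complete intersections by the work of Stanley \cite{Stanley} and Watanabe \cite{Watanabe}, and hence for general complete intersections. In 1991 Reid, Roberts and Roitman \cite{RRR} conjectured that it holds for every complete intersection. Harima, Migliore, Nagel and Watanabe \cite{HMNW} proved the conjecture in three variables. It is open in four or more variables, even for Jacobian rings of smooth hypersurfaces, a case singled out by Ilardi \cite{Ilardi}.

Much of the subsequent work concerns the equigenerated case
\[
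A=\Bbbk[x_0,\dots,x_n]/(f_0,\dots,f_n),\qquad \deg f_i=d,\quad n\ge 3 .
\]
Here \eqref{eq-mult} is trivially injective for $t<d$. Injectivity was proved for $t=d$ by Alzati and Re \cite{AR}, and for $t<d+\lceil d/n\rceil$ by Beorchia and Mir\'o-Roig \cite{BM}. Boij, Migliore, Mir\'o-Roig and Nagel reached
\begin{equation}\label{eq-old}
t\le \tfrac12(3d-1),
\end{equation}
first for $n=3$ in \cite{BMMN1}, where the cases $d=3,4,5$ are also settled completely, and recently for all $n$ in \cite{BMMN2}. Our aim is to go beyond \eqref{eq-old}.

\subsection{Syzygies and Koszul homotopies}
As in \cite{BMMN2}, we may suppose that $f_4,\dots,f_n$ define a smooth threefold $X$. An element in the kernel of \eqref{eq-mult} gives a syzygy $p$ of $f_0,\dots,f_3$ on a hyperplane section of $X$, with coefficients of degree $k=t-d$. For $2k<d$ any two such syzygies are proportional. This is the origin of the constant $\frac32$ in \eqref{eq-old}, and for larger $k$ one has to deal with several independent syzygies.

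We differentiate $p$ with respect to the hyperplane. This device is classical: it underlies the theorem of Grauert and M\"ulich \cite{GM}, the proof of Laudal's lemma by Gruson and Peskine \cite{GP}, and the socle lemma of Huneke and Ulrich \cite{HU}. The derivatives of $p$ span a space of dimension one, two or three. We exclude the first two possibilities for all $k<d$ (Proposition \ref{prop-low}).

For the third we use that the Koszul complex, with differential $\iota$, is contracted by the wedge product with any vector $\xi$ satisfying $\iota\xi=1$. Three independent syzygies of small degree single out one rational vector $u$ of this kind. A Pfaffian identity, reminiscent of the structure theory of Buchsbaum and Eisenbud \cite{BE}, shows that $u$ does not depend on the hyperplane (Proposition \ref{prop-u}). The poles of $u$ then lie on a fixed surface in $X$, and the positivity of a second Chern class on that surface gives a contradiction.

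\subsection{The main theorem and applications}
We prove the following.

\begin{thm}[Corollary \ref{cor-main}]\label{thm-intro}
Let $\Bbbk$ be a field of characteristic zero, let $n\ge3$, and let $f_0,\dots,f_n\in\Bbbk[x_0,\dots,x_n]$ be a regular sequence of forms of degree $d$, with quotient ring $A$. For a general linear form $\ell$, the map $\times\ell:A_{t-1}\to A_t$ is injective for all
\[
t\le \tfrac74(d-1).
\]
\end{thm}

For every $d\ge8$ this range contains integers outside \eqref{eq-old}. The theorem does not settle the conjecture of \cite{RRR}. For $n=3$ the equigenerated case of the conjecture is equivalent to injectivity for $t\le2(d-1)$, so we remove about half of the degrees left open by \cite{BMMN1,BMMN2}.

Applying the theorem to the partial derivatives of a form, we obtain the next statement. The corresponding range in \cite{BMMN2} is $t\le\frac32D-2$.

\begin{cor}
Let $J$ be the Jacobian ring of a smooth hypersurface of degree $D$ in $\PP^n$, $n\ge3$, in characteristic zero. Multiplication by a general linear form $J_{t-1}\to J_t$ is injective for $t\le\frac74(D-2)$.
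\end{cor}

Section \ref{sec-generic} sets up the generic hyperplane section and its derivations. Section \ref{sec-low} proves two Chern class inequalities and treats syzygies of rank at most two. Section \ref{sec-three} treats rank three. We deduce the main theorem in Section \ref{sec-main}, and discuss examples and the remaining range in Section \ref{sec-ex}.

\section{Generic hyperplane sections}\label{sec-generic}

Until Corollary \ref{cor-main} the ground field is $\C$. We fix a smooth complete intersection threefold $X\subset\PP^n$, allowing $X=\PP^3$, with hyperplane class $H$ and homogeneous coordinate ring $R$. The ring $R$ is normal and Cohen--Macaulay of dimension $4$. It is a unique factorization domain, because $\Pic X=\mathbb ZH$ by the Grothendieck--Lefschetz theorem \cite{SGA2}. We also fix a regular sequence $f_0,\dots,f_3\in R_d$.

A vector has \emph{degree} $j$ if all its coordinates are homogeneous of degree $j$. A vector with coordinates in $R$ is \emph{primitive} if they have no common prime factor.

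\subsection{Derivations along the hyperplanes}
Let $a_0,\dots,a_n$ be indeterminates of degree zero, and put
\[
K=\C(a_0,\dots,a_n),\qquad \ell=\sum_i a_ix_i,\qquad \Rb=(R\otimes_\C K)/(\ell).
\]
We need the same construction for surfaces in $X$. In this subsection and the next, $R'$ denotes either $R$ or $R/(\pi)$ for a homogeneous prime element $\pi\in R$. We write
\[
Y=\Proj R',\qquad m=\dim Y\in\{2,3\},\qquad \Rb'=(R'\otimes_\C K)/(\ell).
\]
The operators
\[
\pa_{ij}=x_i\frac{\pa}{\pa a_j}-x_j\frac{\pa}{\pa a_i}
\]
annihilate $\ell$. They therefore define $R'$-linear derivations of $\Rb'$ which raise degrees by one. The symbol $\pa$ always denotes one of the $\pa_{ij}$.

\begin{lem}\label{lem-domain}
The ring $\Rb'$ is a Cohen--Macaulay domain of dimension $m$ containing $R'$. An element of $\Frac\Rb'$ which is annihilated by every $\pa$ belongs to $\Frac R'$. Every homogeneous prime element of $R$ remains prime in $\Rb$.
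\end{lem}

\begin{proof}
The ring $R'\otimes K$ is a Cohen--Macaulay domain of dimension $m+1$, so $\Rb'$ is Cohen--Macaulay of dimension $m$. The incidence variety $\{\ell=0\}\subset Y\times\mathbb A^{n+1}$ is a vector bundle over $Y$, and $\Proj\Rb'$ is its generic fiber over $\mathbb A^{n+1}$. Hence $\Proj\Rb'$ is integral. Since $\Rb'$ has positive depth, it is a domain.

Choose $i$ with $x_i\ne0$ in $R'$. After inverting $x_i$ we can eliminate $a_i$, so $\Rb'[1/x_i]$ is a nonzero localization of the polynomial ring $R'[1/x_i][a_j:j\ne i]$. Thus $R'\subset\Rb'$ and
\[
\Frac\Rb'=(\Frac R')(a_j:j\ne i).
\]
In these coordinates $\pa_{ij}=x_i\,\pa/\pa a_j$. This proves the second assertion, as the characteristic is zero. The third follows from $\Rb/(\pi)=\Rb'$ for $R'=R/(\pi)$.
\end{proof}

\subsection{Horizontal vectors}
Let $\widetilde Y\to Y$ be a birational morphism from a smooth projective variety. We keep the notation $H$ for the pull-back of the hyperplane class. By Bertini's theorem, the equation $\ell=0$ defines a smooth irreducible divisor $\widetilde S$ in $\widetilde Y$ over an algebraic closure of $K$. We call it the generic hyperplane section of $\widetilde Y$.

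\begin{lem-defn}\label{lem-horizontal}
A nonzero homogeneous vector $w\in(\Rb')^N$ is called \emph{horizontal} if every $\pa w$ is a multiple of $w$ over $\Frac\Rb'$. Such a vector has the following properties.
\begin{enumerate}
\item The ratios of its coordinates define a rational map $Y\dashrightarrow\PP^{N-1}$ over $\C$.
\item If $\widetilde Y$ resolves this map and $\omega$ is the pull-back of the hyperplane class of $\PP^{N-1}$, then
\[
\omega\cdot H^{m-1}\le(\deg w)\,H^m .
\]
\item If $R'=R$, then $w$ is proportional to a primitive homogeneous vector $w^\circ\in R^N$ with $\deg w^\circ\le\deg w$.
\end{enumerate}
\end{lem-defn}

\begin{proof}
The ratios have degree zero and are annihilated by every $\pa$, so (1) follows from Lemma \ref{lem-domain}. On $\widetilde S$, the vector $w$ is a nonzero section of the line subbundle
\[
\OO\big((\deg w)H-\omega\big)\subset\OO\big((\deg w)H\big)^{N}.
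\]
Intersecting its divisor with $H^{m-2}$ gives (2). For (3), represent the rational map by a primitive vector $w^\circ$. Its base locus has codimension at least two, so $\omega\cdot H^2=(\deg w^\circ)H^3$, and (2) applies.
\end{proof}

\subsection{Syzygies and their rank}
Let $V=\C^4$, with basis $e_0,\dots,e_3$. Let $\iota$ be the Koszul differential on $\bigwedge^\bullet V\otimes R$, determined by $\iota e_i=f_i$. We use the same letter after any extension of scalars. The map $\iota$ raises degrees by $d$ and commutes with every $\pa$. Put
\[
\Omega=\iota(e_0\wedge e_1\wedge e_2\wedge e_3),
\]
an element of degree $d$ whose coordinates are the $\pm f_i$.

The Koszul homology $H_i$ of four elements generating an ideal of grade $c$ vanishes for $i>4-c$ \cite[Theorem 1.6.17]{BH}. The $f_i$ have no common zero on $X$, so Lemma \ref{lem-domain} gives
\begin{equation}\label{eq-koszul}
\begin{aligned}
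H_i(f;R)&=0 &&\text{for } i\ge1,\\
H_i(f;\Rb)&=0 &&\text{for } i\ge2,\\
H_i(f;\Rb/(\pi))&=0 &&\text{for } i\ge3.
\end{aligned}
\end{equation}
Write $Q=\Frac\Rb$. As the ideal $(f_0,\dots,f_3)\subset\Rb$ has grade at least two, we also have
\begin{equation}\label{eq-hartogs}
\bigcap_{i=0}^3\Rb[1/f_i]=\Rb\qquad\text{inside }Q.
\end{equation}
Let $F\subset V\otimes Q$ be the kernel of $\iota$. It has dimension three over $Q$.

\begin{defn}
A \emph{syzygy} is a homogeneous element $p\in V\otimes\Rb$ with $\iota p=0$. Its derivatives are again syzygies. For $p\ne0$, let $U_j(p)\subset F$ be the $Q$-span of $p$ and its iterated derivatives of order at most $j$. The \emph{rank} of $p$ is $\dim_QU_2(p)\in\{1,2,3\}$.
\end{defn}

We have $\pa U_j(p)\subset U_{j+1}(p)$. If $U_1(p)=U_0(p)$, then also $U_2(p)=U_0(p)$. Hence a syzygy of rank at least two is independent of one of its first derivatives.

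\section{Syzygies of rank at most two}\label{sec-low}

\subsection{Two Chern class inequalities}
The next lemma is where we use that a family of $2$-planes in $V$ is defined on all of $Y$, and not only on a hyperplane section.

\begin{lem}\label{lem-chern}
Let $\widetilde Y\to Y$ be as above. Let $W\subset V\otimes\OO_{\widetilde Y}$ be a subbundle of rank two with $\iota(W)=0$, and put $\omega=-c_1(W)$.
\begin{enumerate}
\item If $Y$ is a surface, then $\omega\cdot H\ge d\,H^2$.
\item If $Y=X$, then $c_2(W)\cdot H\ge d^2H^3$.
\end{enumerate}
\end{lem}

\begin{proof}
The rank two bundle $G=(V\otimes\OO)/W$ is globally generated, and $\iota$ induces a surjection $G\to\OO(dH)$. Therefore
\[
c_1(G)=\omega,\qquad c_2(G)=dH\cdot(\omega-dH).
\]
The class $\omega$ is nef. The class $c_2(G)$ is represented by the zero scheme of a general section, which is empty or of codimension two. On a surface this gives $c_2(G)\ge0$, which is (1).

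On a threefold it gives $c_2(G)\cdot\omega\ge0$, that is, $\omega^2H\ge d\,\omega H^2$. From $c(W)c(G)=1$ we get $c_2(W)=\omega^2-c_2(G)$, and so
\[
c_2(W)\cdot H=\omega^2H-d\,\omega H^2+d^2H^3\ge d^2H^3. \qedhere
\]
\end{proof}

Suppose that $w\in\bigwedge^2V\otimes\Rb'$ is horizontal, and that $w=v\wedge v'$ over $\Frac\Rb'$ with $\iota v=\iota v'=0$. The rational map defined by $w$ takes values in the Grassmannian of $2$-planes in $V$. On a resolution $\widetilde Y$ it gives a subbundle $W$ as in Lemma \ref{lem-chern}, and the two meanings of $\omega$ agree. Lemma \ref{lem-horizontal}(2) and Lemma \ref{lem-chern}(1) now yield the following.

\begin{cor}\label{cor-surface}
If $R'=R/(\pi)$, then every such $w$ has degree at least $d$.
\end{cor}

\subsection{The bound in rank one and two}

\begin{prop}\label{prop-low}
A nonzero syzygy of rank at most two has degree at least $d$.
\end{prop}

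\begin{proof}
Let $p$ be such a syzygy and let $k$ be its degree. If $p$ has rank one, it is horizontal. Lemma \ref{lem-horizontal}(3) gives a nonzero $p^\circ\in V\otimes R$ of degree at most $k$ with $\iota p^\circ=0$. By \eqref{eq-koszul} it lies in the image of $\iota$, so $k\ge d$.

Suppose that $p$ has rank two, and choose a first derivative $p'$ independent of $p$. Then $p,p'$ is a basis of $U_1(p)=U_2(p)$. This space is stable under every $\pa$, so $p\wedge p'$ is horizontal. Let $W$ be the corresponding subbundle on a resolution $\widetilde X$.

Let $\Sigma$ be a smooth blow-up of the generic hyperplane section of $\widetilde X$ on which $p$ defines a morphism to $\PP^3$. On $\Sigma$ the vectors $p$ and $p'$ are sections of $W(kH)$ and $W((k+1)H)$. The line spanned by $p$ gives an exact sequence of vector bundles
\[
0\longrightarrow\OO(-M)\longrightarrow W|_\Sigma\longrightarrow\OO(N)\longrightarrow0,
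\]
where $M$ is nef and $kH-M$ is effective. The image of $p'$ in the quotient is nonzero, so $N+(k+1)H$ is effective too. Computing on $\Sigma$, we find
\[
c_2(W|_\Sigma)=-M\cdot N\le(k+1)\,M\cdot H\le k(k+1)\deg X.
\]
The left side is at least $d^2\deg X$ by Lemma \ref{lem-chern}(2). Hence $k(k+1)\ge d^2$, and so $k\ge d$.
\end{proof}

\section{Syzygies of rank three}\label{sec-three}

\subsection{Koszul homotopies}
We first choose bounding chains for products of Koszul cycles, as one does in defining Massey products.

\begin{lem-defn}\label{lem-q}
Let $p,p'$ be syzygies of degrees $k,k'$ with $k+k'<2d$. There is a unique element $q(p,p')\in\bigwedge^3V\otimes\Rb$ of degree $k+k'-d$ such that
\[
\iota\,q(p,p')=p\wedge p'.
\]
We have $q(p',p)=-q(p,p')$. If $k+k'+1<2d$, then
\begin{equation}\label{eq-leibniz}
\pa\,q(p,p')=q(\pa p,p')+q(p,\pa p').
\end{equation}
\end{lem-defn}

\begin{proof}
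The cycle $p\wedge p'$ is a boundary by \eqref{eq-koszul}. Again by \eqref{eq-koszul}, two choices of $q$ differ by $\lambda\Omega$ with $\lambda\in\Rb$ of degree $k+k'-2d<0$, so they coincide. The remaining assertions follow from uniqueness.
\end{proof}

Let $\xi\in V\otimes Q$ satisfy $\iota\xi=1$. Then $\iota(\xi\wedge p\wedge p')=p\wedge p'$. The kernel of $\iota$ on $\bigwedge^3V\otimes Q$ is $Q\Omega=\bigwedge^3F$, so there is a scalar $\epsilon_\xi(p,p')\in Q$ with
\begin{equation}\label{eq-eps}
q(p,p')=\xi\wedge p\wedge p'+\epsilon_\xi(p,p')\,\Omega .
\end{equation}
For $v_1,v_2,v_3\in F$, define $[v_1,v_2,v_3]\in Q$ by $v_1\wedge v_2\wedge v_3=[v_1,v_2,v_3]\,\Omega$. Then
\begin{equation}\label{eq-change}
\epsilon_{\xi+\eta}(p,p')=\epsilon_\xi(p,p')-[\eta,p,p']\qquad\text{for }\eta\in F.
\end{equation}

\begin{lem}\label{lem-three}
Let $p_1,p_2,p_3$ be syzygies of degrees $k_1,k_2,k_3<d$ which are linearly independent over $Q$. There is a vector $u\in V\otimes Q$ with $\iota u=1$ such that
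\begin{equation}\label{eq-u}
q(p_i,p_j)=u\wedge p_i\wedge p_j\qquad(1\le i,j\le3).
\end{equation}
Moreover $[p_1,p_2,p_3]\,u$ is a nonzero element of $V\otimes\Rb$ of degree $k_1+k_2+k_3-2d$.
\end{lem}

\begin{proof}
Consider
\begin{equation}\label{eq-s}
s=[p_1,p_2,p_3]\,\xi+\epsilon_\xi(p_2,p_3)\,p_1-\epsilon_\xi(p_1,p_3)\,p_2+\epsilon_\xi(p_1,p_2)\,p_3 .
\end{equation}
By \eqref{eq-change}, replacing $\xi$ by $\xi+\eta$ adds to $s$ the vector
\[
[p_1,p_2,p_3]\,\eta-[\eta,p_2,p_3]\,p_1+[\eta,p_1,p_3]\,p_2-[\eta,p_1,p_2]\,p_3,
\]
which is zero by Cramer's rule in $F$. Thus $s$ is independent of $\xi$.

Take $\xi=e_i/f_i$. One coordinate of $\Omega$ is $\pm f_i$, so every term of \eqref{eq-s} has coordinates in $\Rb[1/f_i]$ and has degree $k_1+k_2+k_3-2d$. This holds for each $i$, so $s\in V\otimes\Rb$ by \eqref{eq-hartogs}.

We have $\iota s=[p_1,p_2,p_3]\ne0$, and we put $u=s/[p_1,p_2,p_3]$. Taking $\xi=u$ in \eqref{eq-s} and using the independence of the $p_i$, we get $\epsilon_u(p_i,p_j)=0$. This is \eqref{eq-u}.
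\end{proof}

\subsection{A Pfaffian identity}
The same homotopy $u$ works for any fourth syzygy of small degree.

\begin{lem}\label{lem-four}
In the situation of Lemma \ref{lem-three}, let $p_4$ be a syzygy of degree $k_4\le d$, and assume that $k_1+k_2+k_3+k_4<3d$. Then
\[
q(p_i,p_4)=u\wedge p_i\wedge p_4\qquad(i=1,2,3).
\]
\end{lem}

\begin{proof}
Write $q_{ij}=q(p_i,p_j)$ and $\epsilon_i=\epsilon_u(p_i,p_4)$. In the symmetric algebra of $\bigwedge^3V$ over $\Rb$, form the Pfaffian
\[
\Pi=q_{12}\,q_{34}-q_{13}\,q_{24}+q_{23}\,q_{14}\ \in\ \Sym^2\big({\textstyle\bigwedge^3}V\big)\otimes\Rb .
\]
It has degree $k_1+k_2+k_3+k_4-2d$.

If each $q_{ij}$ is replaced by $u\wedge p_i\wedge p_j$, this expression becomes an alternating $Q$-multilinear function of $p_1,\dots,p_4\in F$. It then vanishes, because $\dim F=3$. Hence \eqref{eq-eps} and \eqref{eq-u} give
\[
\Pi=\Omega\cdot r,\qquad r=\epsilon_3\,q_{12}-\epsilon_2\,q_{13}+\epsilon_1\,q_{23}.
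\]
Over $\Rb[1/f_i]$, the element $\Omega$ is a linear polynomial with an invertible coefficient. Division by $\Omega$ therefore shows that $r$ has coordinates in $\Rb[1/f_i]$. By \eqref{eq-hartogs} they lie in $\Rb$. Their degree is $k_1+k_2+k_3+k_4-3d<0$, so $r=0$.

Finally $u,p_1,p_2,p_3$ is a basis of $V\otimes Q$, so $q_{12},q_{13},q_{23}$ are linearly independent. Thus $\epsilon_1=\epsilon_2=\epsilon_3=0$.
\end{proof}

\begin{prop}\label{prop-u}
Let $p$ be a syzygy of rank three and degree $k$, with $4k+6<3d$. There is a primitive homogeneous vector $h\in V\otimes R$ of degree
\begin{equation}\label{eq-e}
e\le3k+3-2d
\end{equation}
such that $g=\iota h$ is nonzero and, for every $\pa$,
\begin{equation}\label{eq-div}
h\wedge p\wedge\pa p=g\cdot q(p,\pa p).
\end{equation}
\end{prop}

\begin{proof}
The hypothesis gives $3d>3k+6$, so $k+3\le d$. Choose a basis $p_1,p_2,p_3$ of $F$ in which $p_1=p$, the vector $p_2$ is a first derivative of $p$, and $p_3$ is a derivative of order at most two. Their degrees are less than $d$ and have sum at most $3k+3$. Let $u$ be the vector of Lemma \ref{lem-three}.

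Each $\pa p_j$ is a syzygy of degree at most $k+3$. Since $(3k+3)+(k+3)<3d$, Lemma \ref{lem-four} gives
\begin{equation}\label{eq-der}
q(p_i,\pa p_j)=u\wedge p_i\wedge\pa p_j\qquad(1\le i,j\le3).
\end{equation}
Apply $\pa$ to \eqref{eq-u} for $i\ne j$. By \eqref{eq-leibniz} and \eqref{eq-der}, the result is
\[
\pa u\wedge p_i\wedge p_j=0 .
\]
Thus $\pa u$ lies in each of the three planes $Qp_i+Qp_j$, and so $\pa u=0$.

It follows that the vector $[p_1,p_2,p_3]\,u\in V\otimes\Rb$ is horizontal. Its degree is at most $3k+3-2d$. By Lemma \ref{lem-horizontal}(3), $u$ is proportional to a primitive homogeneous vector $h\in V\otimes R$ satisfying \eqref{eq-e}. From $\iota u=1$ we get $g\ne0$ and $u=h/g$. Equation \eqref{eq-div} is the case $i=j=1$ of \eqref{eq-der}.
\end{proof}

\subsection{The poles of the homotopy}
We now apply Corollary \ref{cor-surface} on a component of the surface $\{g=0\}$. This surface may be nonreduced and $h\wedge p$ may vanish on it, so the component has to be chosen with care.

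\begin{prop}\label{prop-three}
A syzygy of rank three and degree $k$ satisfies $4k+6\ge3d$.
\end{prop}

\begin{proof}
Suppose that $p$ has rank three and that $4k+6<3d$. In particular $k<d$. Let $h$, $e$ and $g$ be as in Proposition \ref{prop-u}, so that $\deg g=d+e$. Among the divisors of $g$ in $R$ which divide $h\wedge p$ over $\Rb$, choose one, $g_0$, of maximal degree. Write
\[
g=g_0g_1,\qquad h\wedge p=g_0\,w .
\]
By maximality, no prime factor of $g_1$ divides $w$. Applying $\iota$ and $\pa$ to the second equation gives
\[
\iota w=g_1p,\qquad h\wedge\pa p=g_0\,\pa w .
\]
If $g_1$ were constant, then $p$ would lie in the image of $\iota$, contrary to $k<d$. So $g_1$ has a prime factor.

\medskip
\noindent\textbf{Claim}: \emph{There is a prime factor $\pi$ of $g_1$ such that $w$ modulo $\pi$ is horizontal and is the wedge product of two vectors annihilated by $\iota$.}
\medskip

Granting the Claim, Corollary \ref{cor-surface} and \eqref{eq-e} give
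\[
d\le\deg w\le e+k\le4k+3-2d .
\]
This contradicts $4k+6<3d$ and proves the proposition.

To prove the Claim, fix $\pa$ and first let $\pi$ be any prime factor of $g$. By Lemma \ref{lem-domain}, $\pi$ is prime in $\Rb$, and the primitive vector $h$ is nonzero modulo $\pi$ over $\Rb$. Thus $h$ is part of a basis of $V\otimes\Rb_{(\pi)}$. Since $g_0$ divides $h\wedge p$ and $h\wedge\pa p$, we can write
\[
p=\alpha h+g_0v,\qquad \pa p=\alpha'h+g_0v',
\]
with $\alpha,\alpha'\in\Rb_{(\pi)}$ and $v,v'\in V\otimes\Rb_{(\pi)}$. Then
\begin{equation}\label{eq-local}
\begin{gathered}
w=h\wedge v,\qquad \pa w=h\wedge v',\\
\iota h=g_0g_1,\qquad \iota v=-\alpha g_1,\qquad \iota v'=-\alpha'g_1 .
\end{gathered}
\end{equation}
Consider
\[
z=g_0^{-2}\,h\wedge p\wedge\pa p=h\wedge v\wedge v' .
\]
It is integral at every prime factor of $g_0$, so $z\in\bigwedge^3V\otimes\Rb$. By \eqref{eq-div},
\begin{equation}\label{eq-z}
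g_0\,z=g_1\,q(p,\pa p).
\end{equation}
We now choose a prime factor $\pi$ of $g_1$, independent of $\pa$, which divides $z$.

\emph{Case 1: $g_1$ does not divide $g_0$.} Choose $\pi$ with larger multiplicity in $g_1$ than in $g_0$. Then $\pi$ divides $z$ by \eqref{eq-z}.

\emph{Case 2: $g_1$ divides $g_0$.} Choose any prime factor $\pi$ of $g_1$. Here $2\deg g_0\ge d+e$, so
\[
\deg z=e+2k+1-2\deg g_0\le2k+1-d<d .
\]
By \eqref{eq-local}, the vectors $h,v,v'$ are annihilated by $\iota$ modulo $\pi$. Hence $z$ is a Koszul cycle over $\Rb/(\pi)$. By \eqref{eq-koszul} it is a multiple of $\Omega$ over that ring. As $\Omega$ has degree $d$, we conclude that $z\equiv0$ modulo $\pi$.

In both cases $h\wedge v\ne0$ and $h\wedge v\wedge v'=0$ over the residue field of $\Rb_{(\pi)}$. So $v'$ is a linear combination of $h$ and $v$ over this field, and $\pa w$ is a multiple of $w$. This holds for every $\pa$, so $w$ is horizontal modulo $\pi$. The rest of the Claim is contained in \eqref{eq-local}.
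\end{proof}

\section{Multiplication by a general linear form}\label{sec-main}

We first state the result on the threefold $X$. No condition is placed on the degrees of the equations of $X$.

\begin{thm}\label{thm-main}
Let $R$ be the homogeneous coordinate ring of a smooth complex complete intersection threefold. Let $f_0,\dots,f_3\in R_d$ be a regular sequence, and put $A=R/(f_0,\dots,f_3)$. Then multiplication by a general linear form $A_{t-1}\to A_t$ is injective for all $t\le\frac74(d-1)$.
\end{thm}

\begin{proof}
Suppose that injectivity fails in degree $t$. Then it also fails for the generic form $\ell=\sum a_ix_i$ over $K$. So there is an element $b\in R_{t-1}\otimes K$ outside the ideal $(f_0,\dots,f_3)$ with
\[
\ell\,b=\iota\tilde p,\qquad \tilde p\in V\otimes R_{t-d}\otimes K .
\]
If $\ell$ divided $\tilde p$, then $b$ would lie in that ideal. Hence the image $p$ of $\tilde p$ in $V\otimes\Rb$ is a nonzero syzygy of degree $k=t-d$.

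If $t\le\frac74(d-1)$, then $4k+7\le3d$. Proposition \ref{prop-low} shows that $p$ has rank three, and Proposition \ref{prop-three} gives a contradiction.
\end{proof}

\begin{cor}\label{cor-main}
Let $A=\Bbbk[x_0,\dots,x_n]/(f_0,\dots,f_n)$ be a complete intersection of forms of degree $d$, where $n\ge3$ and $\Bbbk$ has characteristic zero. Then multiplication by a general linear form $A_{t-1}\to A_t$ is injective for all $t\le\frac74(d-1)$.
\end{cor}

\begin{proof}
The rank of multiplication by a general linear form does not change under extension of an infinite ground field. The coefficients of the $f_i$ generate a field which embeds in $\C$, so we may take $\Bbbk=\C$.

The linear system spanned by the $f_i$ has no base points. After a general change of basis of this system, $f_4,\dots,f_n$ define a smooth threefold by Bertini's theorem; for $n=3$ this threefold is $\PP^3$. Now apply Theorem \ref{thm-main}.
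\end{proof}

\section{Examples}\label{sec-ex}

\subsection{A special plane}
The inequality of Lemma \ref{lem-chern}(2) can fail for a bundle defined on a single hyperplane section. Put $y_i=x_i^m$ and $d=2m$, and consider on $\PP^3$ the forms
\[
(f_0,f_1,f_2,f_3)=(y_0^2+y_1^2+y_2^2,\ y_0y_1,\ y_1y_2,\ y_2y_0)+y_3^2\,(1,1,1,1).
\]
They have no common zero with $y_3=0$. At a common zero with $y_3\ne0$ we would have $y_0=y_1=y_2\ne0$ and $3y_0^2=y_0^2$, which is impossible. So they form a regular sequence.

On the plane $x_3=0$ they satisfy the two independent relations
\[
(0,\,y_2,\,-y_0,\,0)\qquad\text{and}\qquad(0,\,0,\,y_0,\,-y_1),
\]
both of degree $d/2$. On a blow-up of that plane these span a subbundle $W$ of rank two. The computation in the proof of Proposition \ref{prop-low} gives $c_2(W)\le d^2/4$.

\subsection{Four variables}
Let $n=3$. The algebra $A$ is Gorenstein of socle degree $4(d-1)$. By Corollary \ref{cor-main} and duality, the map \eqref{eq-mult} is injective for $t\le\frac74(d-1)$ and surjective for $t\ge\frac94(d-1)+1$. The table lists the largest $t$ for which injectivity is proved or conjectured.
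\[
\begin{array}{l|cccc}
d & 8 & 9 & 20 & 101\\ \hline
\text{range \eqref{eq-old}} & 11 & 13 & 29 & 151\\
\text{Theorem \ref{thm-intro}} & 12 & 14 & 33 & 175\\
\text{conjecture} & 14 & 16 & 38 & 200
\end{array}
\]

We do not decide the range $\frac74(d-1)<t\le2(d-1)$. Proposition \ref{prop-low} still applies there, so a counterexample would have to come from a syzygy of rank three. Our argument stops at Lemma \ref{lem-four}, where the vector $r$ need no longer have negative degree.

\end{document}
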